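\documentclass[leqno]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{{\mathbb R}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\dn{\partial_\nu}
\def\eps{\varepsilon}
\def\hd{h_{\rm d}}
\def\meq{m_{\rm eq}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cT{{\mathcal T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}

\title{Hysteresis for ferromagnetism: reversal of the magnetization
in bodies of arbitrary shape and size}
\author{Claude}
\date{Autonomous unpublished manuscript}
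\maketitle

\noindent
{\bf Abstract.}
We consider the three-dimensional Landau-Lifshitz system, with exchange and
demagnetizing fields, when a uniform exterior field is slowly reversed. We
prove that, in any smooth body, the magnetization issued from saturation is
reversed as well, unless the uniform state is an equilibrium. Nothing is
assumed about the bifurcations met on the way, and the solutions may become
singular. In a reversed field of intensity $|\lambda|$, the unreversed volume
fraction is $O(|\lambda|^{-1/2})$, uniformly for large bodies, and this
exponent is optimal. We also prove that weak solutions follow stable branches
of equilibria. Together, these results yield hysteresis: for a sufficiently
hard uniaxial body of any smooth shape, however large, the coercive field in
an oblique direction is of the order of the anisotropy field.

\tableofcontents

\section{Introduction}
\label{sec:intro}

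A ferromagnet keeps its magnetization when the field which saturated it is
removed, and reverses it when a strong enough opposite field is applied.
These two facts make up the hysteresis loop. They are postulated in the
theory of hysteresis operators \cite{Visintin}, and micromagnetism is
expected to explain them. The classical explanations concern uniform states:
Stoner and Wohlfarth \cite{SW} computed the loop of a uniformly magnetized
particle, and Brown \cite{Brown} bounded from below the field which
destabilizes a saturated ellipsoid. See \cite{DeSimone} for a variational
study of small particles.

Dumas and Labb\'e \cite{DL}, extending work of Starynkevitch on ordinary
differential equations, approached the question through the Landau-Lifshitz
equation with a slowly varying field. They showed that strong solutions
follow a branch of equilibria as long as it enjoys a strong stability
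property. Their analysis stops before the bifurcation points, and thus before
the reversal. Switching by suitably designed fields has been studied for
small ellipsoids, in \cite{AB} and \cite{CCFP}.

There are two obstacles to going further in a general body. First, only weak
solutions are known to exist globally \cite{AS}. Second, the theory of slowly
driven gradient flows \cite{AR,ARS} needs information on the critical set,
such as discreteness or a Sard property. None is available here, since the
equilibria are weakly harmonic maps, up to lower order terms. After a
bifurcation the solution could, a priori, settle on any of them, including
unstable ones in which a part of the body points against the field.

In this paper we prove that the reversal takes place nevertheless. We do not
attempt to classify the equilibria. We show that the energy, divided by the
intensity of the field, obeys a logistic differential inequality, which holds
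across all jumps and singularities. This gives a necessary and sufficient
condition for reversal, a bound on the coercive field which does not grow
with the size of the body, and the optimal rate of approach to saturation. We
then treat the stable part of the loop for weak solutions, and obtain
hysteresis in hard bodies of any size, and in small soft particles. To our
knowledge, these are the first results which carry the three-dimensional
dynamics through a whole slow reversal without restriction on the shape or
the size of the body.

\section{Statement of the results}
\label{sec:result}

Let $\Omega\subset\R^3$ be open, bounded and connected, with smooth boundary
and volume $1$. The magnetization $m$ takes its values in the unit sphere
$S^2$, and solves
\begin{equation} \label{eq:ll}
\left\{
\begin{array}{l}
\eps \d_t m = m \wedge h_T - \alpha\, m \wedge (m \wedge h_T)
\quad\text{in } (0,T)\times\Omega, \\
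\dn m_{|_{\d\Omega}} = 0 , \\
m_{|_{t=0}} = m_0 ,
\end{array}
\right.
\end{equation}
with $\eps,\alpha>0$ and
$$
h_T = \delta^2\Delta m + H(m) + \lambda(t) e, \qquad
H(m) = \hd(m) + Q\,(m\cdot a)\,a .
$$
Here $e\in S^2$ and $\lambda\in C^1([0,T])$ give the exterior field,
$a\in S^2$ is the easy axis, and $Q\ge0$ is the anisotropy constant. We set
$K=1+Q$. The demagnetizing field is the curl-free $L^2(\R^3)$ field such that
$\dv(\hd(m)+\overline m)=0$, where $\overline m$ is $m$ extended by zero. The
parameter $\delta>0$ is the ratio of the exchange length to the size of the
body, so that large bodies correspond to small $\delta$. For $Q=0$, a
dilation turns \eqref{eq:ll} into the system of \cite{DL}, with a uniform
exterior field.

Unless otherwise indicated, integrals are over $\Omega$, and $\|\cdot\|$ is
the $L^2(\Omega)$ norm. A subscript $N$ on a Sobolev space indicates the
Neumann condition. The energy and the mean magnetization are
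\begin{gather*}
E(\lambda,m)=\frac{\delta^2}2\|\nabla m\|^2+I(m)-\lambda\int m\cdot e,
\qquad I(m)=\frac Q2-\frac12\int m\cdot H(m), \\
M(t)=\int m(t)\cdot e .
\end{gather*}
The weak form of the torque $m\wedge h_T$ is
$$
\cT(\lambda,m;\omega)=-\delta^2\sum_i\int(m\wedge\d_im)\cdot\d_i\omega
+\int\big(m\wedge(H(m)+\lambda e)\big)\cdot\omega .
$$
We call $X\in W^{1,\infty}(\Omega,\R^3)$ a \emph{deformation} if
$X\cdot\nu=0$ on $\d\Omega$. We denote by $\nabla^{\rm s}X$ the symmetric
part of its gradient, by $\kappa_+$ the positive part of the largest
eigenvalue of $\nabla^{\rm s}X$, and we set
$[X]=\mathop{\rm ess\,sup}\,(2\kappa_+-\dv X)$. Finally,
$\hat\eps=\eps/(1+\alpha^2)$.

\begin{definition} \label{def:sol}
A \emph{weak solution} to \eqref{eq:ll} is a map
$m\in L^\infty((0,T),H^1(\Omega,S^2))$ with
$\d_tm\in L^2((0,T)\times\Omega)$ and $m(0)=m_0$, such that for almost
all $t$,
\begin{equation} \label{eq:weak}
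\forall\omega\in H^1(\Omega),\quad
\hat\eps\int(\d_tm+\alpha\, m\wedge\d_tm)\cdot\omega=\cT(\lambda,m;\omega),
\end{equation}
and for all $t$,
\begin{equation} \label{eq:energyineq}
E(\lambda(t),m(t))+\alpha\hat\eps\int_0^t\|\d_tm\|^2
\le E(\lambda(0),m_0)-\int_0^t\lambda'M .
\end{equation}
It is \emph{admissible} if there are functions $\cA$ and $\cD$ on $[0,T]$
with the following properties. \\
(i) $\cA(t)\ge\frac{\delta^2}2\|\nabla m(t)\|^2$ for all $t$. The function
$\cD$ is nondecreasing, $\cD(0)=0$, and $\cD'\ge\alpha\hat\eps\|\d_tm\|^2$
almost everywhere. \\
(ii) For all $t$,
\begin{equation} \label{eq:balance}
\cA(t)+I(m(t))-\lambda(t)M(t)+\cD(t)=E(\lambda(0),m_0)-\int_0^t\lambda'M .
\end{equation}
(iii) For almost all $t$, every deformation $X$ satisfies
\begin{equation} \label{eq:stress}
\int(H(m)+\lambda e)\cdot(X\cdot\nabla)m
\le[X]\,\cA+\|X\|_{L^\infty}
\Big(\frac{2\eps\cA\cD'}{\alpha\delta^2}\Big)^{1/2}.
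\end{equation}
\end{definition}

The functions $\cA$ and $\cD$ are the exchange energy and the dissipated
energy, possible concentrations included. Inequality \eqref{eq:stress} is
what remains of the balance of forces. Admissibility is not a regularity
assumption:

\begin{proposition} \label{prop:exist}
For every $m_0\in H^1(\Omega,S^2)$, there is an admissible solution to
\eqref{eq:ll}. Every solution in $C([0,T],H^2_N(\Omega))$ is admissible.
\end{proposition}

We now reverse the field, assuming
\begin{equation} \label{eq:sweep}
\lambda(0)\ge0,\qquad -1\le\lambda'<0 \ \text{ on } [0,T].
\end{equation}
The uniform state $e$ is an equilibrium, for one or for all values of
$\lambda$, exactly when the number
$$
\tau=\frac1K\sup\Big\{\int(e\wedge H(e))\cdot\omega \ \Big|\
\omega\in C_c^\infty(\Omega),\ \|\omega\|_{C^2}\le1\Big\}
$$
vanishes. In that case $m\equiv e$ solves \eqref{eq:ll}, and is never
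reversed. Our main result says that this is the only obstruction.

\begin{theorem} \label{th:reversal}
Let $\tau_0,\delta_0>0$. There is $C>0$, depending only on $\Omega$,
$\alpha$, $\tau_0$ and $\delta_0$, with the following property. Assume
\eqref{eq:sweep}, and \\
(i) $\tau\ge\tau_0$; \\
(ii) $0<\delta\le\delta_0$ and $0<\eps\le\delta^2$; \\
(iii) $m_0\in H^1(\Omega,S^2)$ and $E(\lambda(0),m_0)\le E(\lambda(0),e)$. \\
Then every admissible solution to \eqref{eq:ll} satisfies, at every time such
that $\lambda(t)\le-K$,
\begin{equation} \label{eq:main}
\|m(t)+e\|^2+\frac{\delta^2}{|\lambda(t)|}\|\nabla m(t)\|^2
\le C\Big(\frac K{|\lambda(t)|}\Big)^{1/2}.
\end{equation}
\end{theorem}

Assumption (iii) holds for both natural meanings of saturation: $m_0=e$, or
$m_0$ a minimizer of $E(\lambda(0),\cdot)$. The case $\tau=0$ is exceptional,
as explained in Section~\ref{sec:equilibria}. Since $\|m+e\|^2=2(1+M)$, the
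coercive field, at which $M$ first vanishes, is bounded by a multiple of $K$,
uniformly as $\eps$ and $\delta$ go to zero with $\eps\le\delta^2$.

The proof has three steps. We first show that the energy falls below that of
the uniform state by an amount proportional to $|\lambda|$. Next, we use
\eqref{eq:stress} to show that a partial reversal requires an exchange energy
or a dissipation rate of order $|\lambda|$. Either of them makes the ratio of
the energy to $|\lambda|$ decrease, and this gives the logistic inequality
\eqref{eq:logistic}. Differentiating the energy with respect to a parameter
in order to bound one of its terms is in the spirit of Struwe's monotonicity
trick \cite{Struwe}. In the last step, deformations built from a
Monge-Amp\`ere equation show that the Zeeman energy of the unreversed region
is asymptotically at most the exchange energy. This yields the exponent
$1/2$.

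That exponent cannot be improved, because a $360^\circ$ wall may survive:

\begin{proposition} \label{prop:sharp}
Assume that $\Omega$ is symmetric with respect to the plane $e^\perp$, and
that $Q=0$, or $a\parallel e$, or $a\perp e$. Let $m_0=e$ and
$\lambda(t)=-t$. There is $c=c(\Omega,e)>0$ such that, for all
$\eps,\delta,T>0$, some admissible solution satisfies
$$
\int_0^t\|m(t')+e\|^2\,{\rm d}t'\ge c\,\delta\sqrt t-K
\qquad\text{for } \delta^2/c\le t\le T .
$$
\end{proposition}

We turn to the part of the loop which precedes the reversal. An equilibrium
$\meq$ satisfies $h_T=\mu\,\meq$ for some scalar function $\mu$, and the
second variation of the energy at $\meq$ is the restriction to tangent fields
of
$$
\cB(v,w)=\int\delta^2\nabla v\cdot\nabla w+\mu\,v\cdot w-v\cdot H(w).
$$
The next statement is a counterpart of the main theorem of \cite{DL} for weak
solutions, under the natural stability condition.

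\begin{proposition} \label{prop:follow}
Let $\meq\in C^1([0,T],W^{2,4}_N(\Omega))$ take its values in $S^2$. Assume
that for each $t$, $\meq(t)$ is an equilibrium for the field $\lambda(t)e$,
and that $\cB(v,v)>0$ for all nonzero $v\in H^1(\Omega)$ with
$v\cdot\meq(t)=0$. Then there are $\eta,C>0$ such that, if
$\eps+\|m_0-\meq(0)\|_{H^1}^2\le\eta$, every weak solution satisfies
$$
\sup_{[0,T]}\|m-\meq\|_{H^1}^2\le C\big(\eps+\|m_0-\meq(0)\|_{H^1}^2\big).
$$
\end{proposition}

To apply it, let $e\cdot a=\cos\theta$ with $0\le\theta<\pi/2$. For $\ell>0$,
the function $n\mapsto-\frac12(n\cdot a)^2-\ell\,n\cdot e$ has a unique
minimizer $n(\ell)$ on $S^2$. It continues as a smooth branch of
nondegenerate local minimizers for all $\ell>-\ell_*$, where
$$
\ell_*=(\cos^{2/3}\theta+\sin^{2/3}\theta)^{-3/2}
$$
is the Stoner-Wohlfarth switching field \cite{SW}. We also denote by $D$ the
symmetric matrix such that $Dv=-\int\hd(v)$ for $v\in\R^3$, and by
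$d_1\le d_2\le d_3$ its eigenvalues.

\begin{theorem} \label{th:hyst}
Assume \eqref{eq:sweep}. \\
(a) \emph{Hard bodies.} Let $\ell_0>0$ and $0<\ell_1<\ell_*$. There are $Q_0$
and $C$, depending only on $\Omega,\theta,\ell_0,\ell_1$, such that the
following holds for all $Q\ge Q_0$ and $\delta\in(0,1]$. If
$\lambda(0)=\ell_0Q$, then $E(\lambda(0),\cdot)$ has a unique minimizer, and
any weak solutions $m^\eps$ issued from it satisfy
$$
\limsup_{\eps\to0}\ \sup_{\{t\,\mid\,\lambda(t)\ge-\ell_1Q\}}
\big\|m^\eps(t)-n(\lambda(t)/Q)\big\|\le C/Q .
$$
(b) \emph{Small soft bodies.} Let $Q=0$, $De=d_1e$ and
$0<\lambda_1<d_2-d_1$. There are $\delta_1$ and $C$ such that, for
$\delta\ge\delta_1$ and $\eps>0$, every weak solution issued from $e$
satisfies $\|m(t)-e\|\le C/\delta$ as long as $\lambda(t)\ge-\lambda_1$.
\end{theorem}

In case (b), if $\tau>0$ and $\eps\le\delta^2$, Theorem~\ref{th:reversal}
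provides the subsequent reversal. In case (a), the two theorems give
Brown's lower bound on the coercive field for an arbitrary shape, together
with an upper bound of the same order.

\begin{corollary} \label{cor:loop}
In Theorem~\ref{th:hyst}(a), let $0<\theta\le\pi/4$, and let the solutions be
admissible. There are $Q_0$ and $C$, depending only on
$\Omega,\alpha,\theta,\ell_0,\ell_1$, such that for $Q\ge Q_0$,
$\delta\in(0,1]$ and $\eps$ small enough,
\begin{align*}
&|M-\cos\theta|\le C/Q && \text{when }\lambda=0,\\
&M>0 && \text{when }\lambda\ge-\ell_1Q,\\
&M\le-1+C(Q/|\lambda|)^{1/2} && \text{when }\lambda\le-Q .
\end{align*}
\end{corollary}

Replacing $(e,a)$ with $(-e,-a)$ gives the same estimates for the ascending
branch, issued from the opposite saturation. The two branches thus differ by
$2\cos\theta+O(1/Q)$ in zero field, and both approach $\pm1$ in strong
fields.

We do not identify the limit of $m^\eps$ between the loss of stability and
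the saturation. Nor do we treat repeated cycles: the walls left by one sweep
may affect the next one.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Some functional analysis}

The operator $-\hd$ is obtained by restriction from the orthogonal projection
of $L^2(\R^3)$ onto gradients. It is therefore symmetric, nonnegative and of
norm at most $1$ on $L^2(\Omega)$. For $S^2$-valued maps, we deduce
\begin{equation} \label{eq:I}
0\le I(m)\le K/2,\qquad |I(m)-I(m')|\le K\|m-m'\| .
\end{equation}
It is also bounded on $W^{1,4}(\Omega)$ (see \cite{CF}). The next bound
involves no derivative of $m$. It is proved in Section~\ref{sec:proofmaxwell}.

\begin{lemma} \label{lem:maxwell}
For $m\in H^1(\Omega,S^2)$ and every deformation $X$,
$$
\Big|\int H(m)\cdot(X\cdot\nabla)m\Big|\le C(\Omega)K\|X\|_{W^{1,\infty}}.
$$
\end{lemma}

We shall need two families of deformations. The first one has an almost
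prescribed divergence.

\begin{lemma} \label{lem:div}
If $|f|\le2$ and $\int f=0$, there is a deformation $X$ with
$\|X\|_{W^{1,\infty}}\le C(\Omega)$ and $\|\dv X-f\|_{L^1}\le\frac14\|f\|^2$.
\end{lemma}

\begin{proof}
Since $\Omega$ is connected, there is $X_0\in H^1_0(\Omega)$ with
$\dv X_0=f$ and $\|X_0\|_{H^1}\le C\|f\|$ \cite{Bogovskii}. By Lipschitz
truncation \cite{AF,DMS}, for each $L\ge1$ there is a Lipschitz field $X$,
vanishing on $\d\Omega$, such that $\|X\|_{W^{1,\infty}}\le CL$ and
$|\{X\ne X_0\}|\le CL^{-2}\|X_0\|_{H^1}^2$. As $\dv X=f$ almost everywhere on
$\{X=X_0\}$, we get $\|\dv X-f\|_{L^1}\le CL^{-1}\|f\|^2$. It remains to fix
$L$ large.
\end{proof}

The second one expands a given set of small measure, with sharp bounds on the
gradient. The proof is in Section~\ref{sec:proofMA}.

\begin{lemma} \label{lem:MA}
There are $\phi_0,C>0$, depending only on $\Omega$, such that for every
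$\phi\in(0,\phi_0]$ and every compact set $F\subset\Omega$ with $|F|\le\phi$,
some deformation $X$ satisfies, with $\eta=C\phi^{1/12}$,
\begin{gather*}
\|X\|_{L^\infty}\le\eta,\qquad\|\nabla X\|_{L^\infty}\le C,\qquad
-\eta\,{\rm Id}\le\nabla^{\rm s}X\le(1+\eta)\,{\rm Id},\\
\dv X\ge1-\eta\quad\text{on }F .
\end{gather*}
\end{lemma}

The idea of using the Monge-Amp\`ere equation to build maps adapted to small
sets comes from Alberti, Cs\"ornyei and Preiss \cite{ACP}, and Serre
\cite{Serre} used this equation to test divergence-free tensors. Related
results on singular measures and concentrating sequences are found in
\cite{DPR,DM,GR}. Here we need a rate, and a control up to the boundary.

\subsection{About uniform equilibria}
\label{sec:equilibria}

If $\tau=0$, then $H(e)=ge$ in $\Omega$ for a scalar function $g$. As $H(e)$
is curl-free and divergence-free there, $g$ is constant, and so is $\hd(e)$.
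The vectors $e\in\R^3$ for which $\hd(e)$ is constant in $\Omega$ form a
linear subspace. When the complement of $\Omega$ is connected, this subspace
is $\R^3$ only for ellipsoids (see \cite{KM}). For any other such body,
Theorem~\ref{th:reversal} thus applies to all directions $e$ outside some
great circle. For an ellipsoid, it applies unless $e$ is an eigenvector of
$D-Q\,a\otimes a$.

Some bodies satisfy the assumptions of both Theorem~\ref{th:reversal} and
Proposition~\ref{prop:sharp}. Take two disjoint balls exchanged by the
reflection, and join them by a thin symmetric neck. Without the neck,
$\hd(e)$ is not constant in either ball. By the $L^2$ continuity of $\hd$,
this persists when the neck is thin enough.

\section{Proof of Theorem~\ref{th:reversal}}
\label{sec:proofTh}

Divide $\eps$, $\delta^2$, $H$, $\lambda$, $I$, $\cA$ and $\cD$ by $K$. This
preserves \eqref{eq:weak}--\eqref{eq:sweep} and assumptions (ii), (iii). We
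may therefore use the bounds of Section~\ref{sec:prelim} with $K=1$, and $H$
has norm at most $1$. All constants below depend only on
$\Omega,\alpha,\tau_0,\delta_0$.

We take $s=-\lambda(t)$ as the new time variable, and assume that it reaches
the value $1$. Since $|\lambda'|\le1$, we have
${\rm d}\cD/{\rm d}s\ge{\rm d}\cD/{\rm d}t$. So \eqref{eq:stress} and the
lower bound on $\cD'$ remain true when the prime denotes ${\rm d}/{\rm d}s$,
as it does in this section. By \eqref{eq:weak}, for almost all $s$,
\begin{equation} \label{eq:torque}
|\cT(-s,m;\omega)|\le(\eps\cD'/\alpha)^{1/2}\|\omega\|
\le C\sqrt{\cD'}\,\|\omega\| .
\end{equation}
Set
$$
p=1-M=\tfrac12\|m-e\|^2,\qquad q=1+M=\tfrac12\|m+e\|^2,\qquad
\cE=\cA+I(m)+sM .
$$
The balance \eqref{eq:balance} reads ${\rm d}\cE=M\,{\rm d}s-{\rm d}\cD$. We
compare $\cE$ with the energies of the two uniform states, through
\begin{align*}
G&=I(e)+s-\cE=sp-\cA+I(e)-I(m), & {\rm d}G&=p\,{\rm d}s+{\rm d}\cD,\\
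Y&=\cE+s=\cA+I(m)+sq, & {\rm d}Y&=q\,{\rm d}s-{\rm d}\cD .
\end{align*}
The function $G$ is nondecreasing, and it is nonnegative by assumption (iii).
Hence
\begin{equation} \label{eq:Ytrivial}
Y=I(e)+2s-G\le\tfrac12+2s .
\end{equation}
We have to prove that $Y\le C\sqrt s$ for $s\ge1$. By \eqref{eq:Ytrivial}, it
is enough to do so for $s$ larger than a constant.

\subsection{First step: leaving the saturated state}

From \eqref{eq:I}, we have
\begin{equation} \label{eq:G}
G+\cA\le sp+\sqrt{2p}.
\end{equation}
In particular, $\cA\le4$ for $s\in[0,1]$. For such $s$, let
$\omega\in C_c^\infty(\Omega)$ with $\|\omega\|_{C^2}\le1$. Write
$$
m\wedge\d_im=(m-e)\wedge\d_im+\d_i\big(e\wedge(m-e)\big),
$$
and integrate the last term by parts in $\cT$. This gives
$$
\Big|\cT(-s,m;\omega)-\int(e\wedge H(e))\cdot\omega\Big|
\le C\big(1+\delta\sqrt\cA+\delta^2\big)\|m-e\|\le C\sqrt p .
$$
With \eqref{eq:torque}, we get $\tau_0^2\le C(p+\cD')=CG'$ almost everywhere
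on $[0,1]$. Thus $G(1)\ge c_0$, for some constant $c_0\in(0,1]$.

For $s\ge1$, set $\tilde G=G-1/(2\sqrt s)$. Since
$\sqrt{2p}\le\sqrt s\,p+1/(2\sqrt s)$, \eqref{eq:G} implies
$$
{\rm d}\tilde G\ge p\,{\rm d}s\ge\frac{\tilde G}{s+\sqrt s}\,{\rm d}s .
$$
So $\tilde G/(1+\sqrt s)^2$ is nondecreasing. At $s=c_0^{-2}$ we have
$\tilde G\ge c_0/2$, and therefore $G\ge cs$ for $s\ge c_0^{-2}$. Returning
to \eqref{eq:Ytrivial}, we find constants $c_1>0$ and $s_1\ge1$ such that
\begin{equation} \label{eq:gap}
y:=Y/s\le2-c_1\qquad\text{for }s\ge s_1 .
\end{equation}

\subsection{Second step: through the bifurcations}

From now on, $s\ge1$ is such that \eqref{eq:stress} and \eqref{eq:torque}
hold. We set
$$
\sigma=1+m\cdot e\in[0,2],\qquad N=\cA+1+\cD',
$$
so that $\int\sigma=q$.

\subsubsection{Balance of torques}

We claim that
\begin{equation} \label{eq:twovalues}
s\int\sigma^{3/4}(2-\sigma)\le CN .
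\end{equation}
For $\rho>0$, let $\psi=(\sigma+\rho)^{-1/4}$ and $\omega=\psi\,e\wedge m$.
Then $\omega\in H^1(\Omega)$, and $|\omega|\le2$ because
$|e\wedge m|^2=\sigma(2-\sigma)$. Using
$|\nabla\sigma|^2\le\sigma(2-\sigma)|\nabla m|^2$, we compute
\begin{align*}
\sum_i(m\wedge\d_im)\cdot\d_i\omega
&=\psi\,(\sigma-1)|\nabla m|^2+\frac{\psi}{4(\sigma+\rho)}|\nabla\sigma|^2\\
&\le\psi\,\frac{3\sigma-2}4|\nabla m|^2\le|\nabla m|^2 .
\end{align*}
The exterior field contributes $s\int\psi\,\sigma(2-\sigma)$ to
$\cT(-s,m;\omega)$. By \eqref{eq:torque},
$$
s\int\psi\,\sigma(2-\sigma)\le2\cA+2+C\sqrt{\cD'} ,
$$
and \eqref{eq:twovalues} follows as $\rho$ goes to zero.

\subsubsection{Balance of forces}

Estimate \eqref{eq:twovalues} forces $m$ to be close to $\pm e$ when
$N\ll s$. We now exclude the coexistence of the two signs. For any
deformation $X$, we have $\int\dv X=0$, so that
$\int\lambda e\cdot(X\cdot\nabla)m=s\int\sigma\dv X$. From \eqref{eq:stress},
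Lemma~\ref{lem:maxwell} and $\eps\le\delta^2$, we deduce
\begin{equation} \label{eq:force}
s\int\sigma\dv X\le[X]\,\cA+C\|X\|_{W^{1,\infty}}
+C\|X\|_{L^\infty}(\cA+\cD').
\end{equation}
Take $X$ from Lemma~\ref{lem:div}, with $f=\sigma-q$. Then
$$
\int\sigma\dv X\ge\int\sigma f-\tfrac12\|f\|^2=\tfrac12\|f\|^2,
$$
and \eqref{eq:force} gives $s\|f\|^2\le CN$. Since
$q(2-q)=\int\sigma(2-\sigma)+\|f\|^2$, adding \eqref{eq:twovalues} yields
\begin{equation} \label{eq:virial}
s\,q(2-q)\le C(\cA+1+\cD').
\end{equation}

\subsubsection{The logistic inequality}

We have $y-q=(\cA+I(m))/s\ge0$, and
$$
-s\,{\rm d}y=(y-q)\,{\rm d}s+{\rm d}\cD .
$$
So $y$ is nonincreasing, and $-sy'=(\cA+I(m))/s+\cD'$ almost everywhere.
Furthermore, $y(2-y)\le q(2-q)+2(y-q)$. Thus \eqref{eq:virial} implies, for
some constant $c_2>0$,
\begin{equation} \label{eq:logistic}
s\,y'\le-c_2\,y(2-y)+\frac1s .
\end{equation}
Set $\gamma=\min(c_1c_2,1/2)$. By \eqref{eq:gap}, we get
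$(s^\gamma y)'\le s^{\gamma-2}$ for almost all $s\ge s_1$. The singular part
of ${\rm d}y$ is nonpositive, so we may integrate:
\begin{equation} \label{eq:rough}
q\le y\le Cs^{-\gamma}.
\end{equation}
This already proves the reversal, with some exponent.

\subsection{Third step: the approach to saturation}

We claim that, when $q$ is smaller than some constant,
\begin{equation} \label{eq:equipart}
sq\le(1+Cq^{1/24})\,\cA+C(1+\cD').
\end{equation}
We may assume $q>0$. The set $\{\sigma>\sqrt q\}$ has measure at most
$\sqrt q$. Choose a compact subset $F$ of it, such that the remainder has
measure at most $q^2$. By \eqref{eq:twovalues},
$$
s\int_{\Omega\setminus F}\sigma
\le2sq^2+q^{1/8}s\int\sigma^{3/4}(2-\sigma)\le2sq^2+Cq^{1/8}N .
$$
Let $X$ be given by Lemma~\ref{lem:MA} with $\phi=\sqrt q$, so that
$\eta=Cq^{1/24}\le1/2$. The eigenvalues of $\nabla^{\rm s}X$ lie in
$[-\eta,1+\eta]$. Hence $[X]\le1+3\eta$ and $\dv X\ge-3\eta$, so that
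$$
\int\sigma\dv X\ge(1-\eta)q-2\int_{\Omega\setminus F}\sigma .
$$
Inserting these bounds in \eqref{eq:force}, we obtain
$$
(1-\eta-4q)\,sq\le(1+3\eta)\cA+C+C(\eta+q^{1/8})N ,
$$
which proves \eqref{eq:equipart}.

By \eqref{eq:rough}, this estimate applies for almost all large $s$. Adding
$sq$ to both sides gives
$$
2sq\le(1+Cs^{-\gamma/24})\,Y+C(1+\cD').
$$
Consequently, for $s$ larger than a constant $s_2$,
$$
Y'=q-\cD'\le\frac{1+Cs^{-\gamma/24}}{2s}\,Y+\frac Cs
+\Big(\frac Cs-1\Big)\cD'
\le\frac{1+Cs^{-\gamma/24}}{2s}\,Y+\frac Cs .
$$
The singular part of ${\rm d}Y$ is nonpositive, and $s^{-1-\gamma/24}$ is
integrable at infinity. Gronwall's lemma yields $Y\le C\sqrt s$. Finally,
$\delta^2\|\nabla m\|^2+s\|m+e\|^2\le2Y$, and restoring the factor $K$ gives
\eqref{eq:main}.
\hfill$\square$

\section{Proof of Propositions~\ref{prop:sharp} and~\ref{prop:follow},
Theorem~\ref{th:hyst} and Corollary~\ref{cor:loop}}
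\label{sec:proofprops}

\paragraph{Proof of Proposition~\ref{prop:sharp}.}
Let $R={\rm Id}-2e\otimes e$ and $m^\sharp(x)=-Rm(Rx)$. The matrix $-R$ is a
rotation which fixes $e$, and $H(m^\sharp)=H(m)^\sharp$. The Galerkin systems
of Section~\ref{sec:proofexist} are therefore invariant under
$m\mapsto m^\sharp$. They have unique solutions, and $m_0^\sharp=m_0$. So the
admissible solution constructed there satisfies $m^\sharp=m$.

As $\Omega$ is connected, it contains a cylinder $\Sigma+(-l,l)e$, where
$\Sigma$ is a disc in $e^\perp$. By symmetry, the trace of $m(t)$ on $\Sigma$
takes only the values $\pm e$. An $H^{1/2}(\Sigma)$ function with two values
is constant \cite{Brezis}. Moreover, $m$ is bounded in $H^1$ and continuous
in time with values in $L^2$, so this trace is continuous in time with values
in $L^2(\Sigma)$. It is thus equal to $e$ for all $t$.

Let $t\ge\delta^2/l^2$, and consider a segment $x+(0,l)e$ with $x\in\Sigma$,
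along which $m(t)$ is absolutely continuous. The function
$\sigma=1+m\cdot e$ starts from the value $2$. Either it stays above $1$, or
$m$ travels a distance at least $1$ while $\sigma\ge1$. In both cases,
$$
\int_0^l\frac{\delta^2}2|(e\cdot\nabla)m|^2+t\sigma
\ge\min\big(tl,\delta\sqrt{2t}\big)\ge\delta\sqrt t .
$$
So $Y=\cA+I(m)+t(1+M)$ is at least $|\Sigma|\delta\sqrt t$. On the other
hand, \eqref{eq:balance} gives $Y(t)\le K/2+\frac12\int_0^t\|m+e\|^2$.
\hfill$\square$

\paragraph{Proof of Proposition~\ref{prop:follow}.}
We use a relative energy, as in the weak-strong uniqueness proof of
\cite{DS}. Constants may now depend on $\delta$, $Q$ and $\meq$. Note that
$$
\mu=-\delta^2|\nabla\meq|^2+\meq\cdot(H(\meq)+\lambda e)
\in C^1([0,T],L^\infty(\Omega)).
$$

\emph{Coercivity.} There are $c,C>0$ such that, for all $t$ and all
$v\in H^1(\Omega)$,
\begin{equation} \label{eq:coercive}
\cB(v,v)\ge c\|v\|_{H^1}^2-C\|v\cdot\meq\|^2 .
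\end{equation}
Otherwise, we find $t_k\to t$ and $v_k$ of norm $1$ in $H^1$, such that
$\cB(v_k,v_k)+k\|v_k\cdot\meq\|^2\le1/k$ at time $t_k$. Any weak limit $v$ is
tangent to $\meq(t)$ and satisfies $\cB(v,v)\le0$, so it vanishes. Then
$\|v_k\|\to0$ and $\cB(v_k,v_k)\to\delta^2$, a contradiction.

Now let $v=m-\meq$, so that $v\cdot\meq=-|v|^2/2$. Since the energy is a
polynomial of degree two,
\begin{equation} \label{eq:relative}
E(\lambda,m)-E(\lambda,\meq)=\tfrac12\cB(v,v).
\end{equation}
As $|v|\le2$, we have $\int|v|^4\le C\|v\|^{4/3}\|v\|_{L^6}^2$. By
\eqref{eq:coercive}, there is $r>0$ such that \eqref{eq:relative} is
comparable to $\|v\|_{H^1}^2$ whenever $\|v\|\le r$.

\emph{The work of the exterior field.} Let $z=\d_t\meq$. Differentiate
$h_T=\mu\,\meq$ in time, and take the scalar product with $v$:
$$
\lambda'\int e\cdot v=\cB(z,v)-\frac12\int\d_t\mu\,|v|^2 .
$$
Set $\omega=\meq\wedge z\in W^{1,\infty}(\Omega)$, so that
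$\omega\wedge\meq=z$ and $\meq\wedge\omega=-z$. The expression
$\cT(\lambda,\meq+v;\omega)$ is a polynomial of degree two in $v\in H^1$,
without constant term. For $v\in H^2_N$, its linear part is
$$
\int\Big(\mu\,v\wedge\meq+\meq\wedge(\delta^2\Delta v+H(v))\Big)\cdot\omega
=-\cB(z,v).
$$
By density, it equals $-\cB(z,v)$ for all $v\in H^1$. The quadratic part is
$O(\|v\|_{H^1}^2)$. From \eqref{eq:weak} and Young's inequality, we deduce
$$
\Big|\lambda'\int e\cdot v\Big|\le C\|v\|_{H^1}^2+C\eps\|\d_tm\|
\le C\|v\|_{H^1}^2+\alpha\hat\eps\|\d_tm\|^2+C\eps .
$$

\emph{Conclusion.} Subtract the identity
$\frac{\rm d}{{\rm d}t}E(\lambda,\meq)=-\lambda'\int\meq\cdot e$, integrated
in time, from \eqref{eq:energyineq}. As long as $\|v\|\le r$, we get
$$
\|v(t)\|_{H^1}^2\le C\Big(\|v(0)\|_{H^1}^2+\eps+\int_0^t\|v\|_{H^1}^2\Big).
$$
We conclude by Gronwall's lemma and the continuity of $\|v(t)\|$.
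\hfill$\square$

\paragraph{Proof of Theorem~\ref{th:hyst}(a).}
Let $\ell\in[-\ell_1,\ell_0]$, $n=n(\ell)$, $g(m)=(m\cdot a)a+\ell e$ and
$\beta=\delta/\sqrt Q\le1$. We have $g(n)=\mu_0n$ for some real
$\mu_0=\mu_0(\ell)$. Denote by $P$ the orthogonal projection onto $n^\perp$.
The Hessian $S=\mu_0-P(a\otimes a)P$ is positive definite on $n^\perp$,
uniformly in $\ell$.

We look for an equilibrium $m=w+\sqrt{1-|w|^2}\,n$, with $w$ small and with
values in $n^\perp$. The component of $h_T$ orthogonal to $m$ vanishes if and
only if its image under $P$ does. This reads
\begin{equation} \label{eq:w}
-\beta^2\Delta w+Sw=\beta^2|\nabla m|^2w+b(w)
+\frac1QP\big(\hd(m)-(m\cdot\hd(m))m\big),
\end{equation}
with $\dn w=0$, where $b$ is smooth and $b(w)=O(|w|^2)$.

Set $\|w\|_*=\|w\|_{W^{1,4}}+\beta\|w\|_{W^{2,4}}$. The Neumann problem
$-\beta^2\Delta w+Sw=f$ satisfies, uniformly in $\beta\in(0,1]$,
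\begin{equation} \label{eq:resolvent}
\|w\|_*\le C\|f\|_{W^{1,4}} .
\end{equation}
Indeed, after diagonalizing $S$, the resolvent estimate for the Neumann
Laplacian \cite{Agmon} gives
$\|w\|_{L^4}+\beta\|w\|_{W^{1,4}}\le C\|f\|_{L^4}$. The resolvent commutes
with $(1-\Delta)^{1/2}$, whose domain in $L^4$ is $W^{1,4}$ \cite{Seeley},
and \eqref{eq:resolvent} follows.

The space $W^{1,4}(\Omega)$ is an algebra embedded in $L^\infty$, on which
$\hd$ is bounded. For $\rho$ small, the right-hand side of \eqref{eq:w} thus
maps the ball $\|w\|_*\le\rho$ smoothly into $W^{1,4}$, with bound
$C(\rho^2+1/Q)$ and Lipschitz constant $C(\rho+1/Q)$. For $Q$ large, the
contraction principle provides a solution with $\|w\|_*\le C/Q$. Using a
smooth frame of $n(\ell)^\perp$, we see that it depends smoothly on $\ell$.
We obtain equilibria $m_\ell\in W^{2,4}_N(\Omega)$ such that
$$
\|m_\ell-n(\ell)\|_{L^\infty}+\beta\|\nabla m_\ell\|_{L^\infty}
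+\|\mu/Q-\mu_0\|_{L^\infty}\le C/Q ,
$$
with $C$ independent of $\delta$.

Since $-\hd\ge0$, we have
$$
\cB(v,v)\ge Q\int\frac\mu Q|v|^2-(v\cdot a)^2 .
$$
For $Q$ large and $v$ orthogonal to $m_\ell$, the integrand is at least
$c|v|^2$, by the positivity of $S$. For $\ell=\ell_0$, more is true. The
minimizer satisfies $n\cdot a>0$, and
$(\mu_0-1)\,n\cdot a=\ell_0\cos\theta>0$, so that $\mu_0>1$. Then $\cB$ is
positive on all nonzero $v$, and \eqref{eq:relative} shows that $m_{\ell_0}$
is the unique minimizer of $E(\ell_0Q,\cdot)$. It remains to apply
Proposition~\ref{prop:follow} to $\meq(t)=m_{\lambda(t)/Q}$, on the interval
where $\lambda\ge-\ell_1Q$.
\hfill$\square$

\paragraph{Proof of Theorem~\ref{th:hyst}(b).}
As $M\le1$ and $\lambda'<0$, \eqref{eq:energyineq} gives
$E(\lambda(t),m(t))\le E(\lambda(t),e)$. Write $m-e=v=\bar v+\tilde v$, where
$\bar v=\int v$. Then $e\cdot\bar v=-\|v\|^2/2$, $|\bar v|\le2$ and
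$\|\tilde v\|\le1$. Using $De=d_1e$ and $d_2\le1$, we get
\begin{align*}
I(m)-I(e)&\ge d_1\,e\cdot\bar v+\tfrac12D\bar v\cdot\bar v-3\|\tilde v\|\\
&\ge\tfrac12(d_2-d_1)\|v\|^2-\tfrac18\|v\|^4-4\|\tilde v\| .
\end{align*}
The Zeeman term adds $\lambda\|v\|^2/2$. By Poincar\'e's inequality,
$\frac{\delta^2}2\|\nabla v\|^2-4\|\tilde v\|\ge-C/\delta^2$. With
$d=d_2-d_1-\lambda_1>0$, we conclude that
$$
\|v\|^2\big(4d-\|v\|^2\big)\le C/\delta^2\qquad\text{when }\lambda\ge-\lambda_1 .
$$
For $\delta$ large, the continuous function $\|v\|^2$, which starts from $0$,
cannot reach $2d$. Hence $\|v\|^2\le C/(d\delta^2)$.
\hfill$\square$

\paragraph{Proof of Corollary~\ref{cor:loop}.}
We have $n(0)=a$. For $\ell<0$, $n(\ell)$ turns away from $e$, by an angle
$\varphi$ measured from $a$, with $\tan^3\varphi<\tan\theta$ \cite{SW}. As
$\theta\le\pi/4$, the function $n(\ell)\cdot e$ is positive on
$[-\ell_1,\ell_0]$. The first two assertions then follow from
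Theorem~\ref{th:hyst}(a). Next,
$e\wedge H(e)=Q\cos\theta\,e\wedge a+e\wedge\hd(e)$, so that $\tau$ is
bounded from below for $Q$ large. The last assertion follows from
Theorem~\ref{th:reversal} when $\lambda\le-K$, and is trivial when
$-K\le\lambda\le-Q$.
\hfill$\square$

\section{Appendix}
\label{sec:appendix}

\subsection{Admissible solutions: proof of Proposition~\ref{prop:exist}}
\label{sec:proofexist}

We follow the penalization method of \cite{AS}. Let $\Pi(u)=u/\max(1,|u|)$.
For $j\ge1$, consider
\begin{equation} \label{eq:GL}
\hat\eps\big(\alpha\d_tu-\Pi(u)\wedge\d_tu\big)
=\delta^2\Delta u+H(u)+\lambda e-j(|u|^2-1)u ,
\end{equation}
with $\dn u=0$ and $u(0)=m_0$. Set $V=\frac j4(|u|^2-1)^2$, and
$$
\cA_j=\int\frac{\delta^2}2|\nabla u|^2+V,\qquad
\cD_j(t)=\alpha\hat\eps\int_0^t\|\d_tu\|^2 .
$$

\emph{The penalized problem.} Project \eqref{eq:GL} onto the sum of the first
$k$ eigenspaces of the Neumann Laplacian. The operator acting on $\d_tu$ is
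$\alpha\hat\eps$ plus an antisymmetric one, so we obtain a locally Lipschitz
differential system. Testing with $\d_tu$ gives \eqref{eq:balance} for
$(u,\cA_j,\cD_j)$, with the projected data. The potential $V$ controls the
terms of lower order. Hence $u$ is bounded in $L^\infty_tH^1_x$ and $\d_tu$
in $L^2_{t,x}$, uniformly in $k$. Since $H^1\subset L^6$, the equation bounds
$\Delta u$ in $L^2_{t,x}$ for fixed $j$. Letting $k\to\infty$, we get a
solution $u_j\in L^2((0,T),H^2_N)\cap H^1((0,T),L^2)$ to \eqref{eq:GL}. It
satisfies \eqref{eq:balance}, so that $\cA_j$ and $\cD_j$ are bounded
uniformly in $j$.

For almost all $t$, multiply \eqref{eq:GL} by $(X\cdot\nabla)u$, where $X$ is
any deformation. No boundary term appears, and
\begin{align*}
\int(H(u)+\lambda e)\cdot(X\cdot\nabla)u
={}&\int\delta^2\sum_{i,k}\d_iu\cdot\d_ku\;\d_iX_k
-\Big(\frac{\delta^2}2|\nabla u|^2+V\Big)\dv X\\
&+\hat\eps\int\big(\alpha\d_tu-\Pi(u)\wedge\d_tu\big)\cdot(X\cdot\nabla)u .
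\end{align*}
The first integral is at most $[X]\cA_j$. The last term is at most
$(\eps\cD_j'/\alpha)^{1/2}\|X\|_{L^\infty}\|\nabla u\|$. This is
\eqref{eq:stress} for $(u_j,\cA_j,\cD_j)$.

A solution to \eqref{eq:ll} in $C([0,T],H^2_N)$ satisfies
$\hat\eps(\alpha\d_tm-m\wedge\d_tm)=h_T-(m\cdot h_T)m$. The same computations
apply with $V=0$, and show that it is admissible.

\emph{Passing to the limit $j\to\infty$.} Along a subsequence, $u_j\to m$ in
$C([0,T],L^4)$, $u_j(t)\rightharpoonup m(t)$ in $H^1$ for all $t$, and
$\d_tu_j\rightharpoonup\d_tm$ in $L^2_{t,x}$. The limit satisfies $|m|=1$.
The vector product of $u_j$ with \eqref{eq:GL} does not contain the
penalization, and converges to \eqref{eq:weak}.

By Helly's theorem, we may assume that $\cD_j$ converges pointwise to a
nondecreasing function $\cD$. By \eqref{eq:balance}, $\cA_j$ then converges
pointwise to some $\cA$. Properties (i) and (ii) of Definition~\ref{def:sol}
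follow by weak lower semicontinuity, and they imply \eqref{eq:energyineq}.
Fatou's lemma, applied on every interval, gives $\liminf_j\cD_j'\le\cD'$
almost everywhere. Since $H(u_j(t))$ converges strongly in $L^2$, the
left-hand side of \eqref{eq:stress} converges for every $t$ and $X$. Taking
the lower limit of the right-hand side proves (iii).
\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:maxwell}}
\label{sec:proofmaxwell}

The anisotropy term equals $-\frac Q2\int(m\cdot a)^2\dv X$. For the
demagnetizing term, extend $X$ to a compactly supported Lipschitz field on
$\R^3$, with comparable norm. Let $v\in C_c^\infty(\R^3,\R^3)$ and
$h=\hd(v)$. Using $\d_ih_k=\d_kh_i$ and $\dv(h+v)=0$, we integrate by parts:
$$
\int_{\R^3}h\cdot(X\cdot\nabla)v
=\int_{\R^3}\sum_{i,k}\d_kX_i\;h_i(h_k+v_k)
-\Big(h\cdot v+\frac{|h|^2}2\Big)\dv X .
$$
This is bounded by $C\|\nabla X\|_{L^\infty}\|v\|_{L^2(\R^3)}^2$. Now take
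for $v$ the mollifications of $\overline m$. Since $X\cdot\nu=0$, the
distribution $\dv(\overline m\otimes X)-\overline m\dv X$ is the extension by
zero of $(X\cdot\nabla)m$. By Friedrichs' commutator lemma,
$(X\cdot\nabla)v$ converges to it in $L^2(\R^3)$, and the bound passes to the
limit.
\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:MA}}
\label{sec:proofMA}

We use the following case of a theorem of Caffarelli, Nirenberg and Spruck
\cite[Section~7]{CNS}. If $\Psi$ is smooth and lies between two positive
constants, then the equation $\det D^2v=\Psi(x,\nabla v)$ in a ball has a
convex solution, smooth up to the boundary and vanishing there. We denote by
$B_r$ the ball of radius $r$ centered at the origin.

\subsubsection{Construction in a ball}

Let $F\subset B_1$ be compact, with $|F|\le\phi$ and $\phi$ small. Choose
$\chi\in C_c^\infty(\R^3,[0,1])$, equal to $1$ on $F$, with
$\int_{\R^3}\chi\le2\phi$. Let $v$ be a smooth convex solution to
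$$
\det D^2v=\phi+\phi^{-1/2}\chi(x+\nabla v)\ \text{ in }B_3,
\qquad v=0\ \text{ on }\d B_3 .
$$
The map $\Theta(x)=x+\nabla v(x)$ is injective, and $\det D\Theta\ge1$.
Therefore
$$
|\nabla v(B_3)|=\int_{B_3}\det D^2v
\le\phi|B_3|+\phi^{-1/2}\int_{\R^3}\chi\le C\phi^{1/2}.
$$
By convexity, $\nabla v(B_3)$ contains the ball of radius $\sup|v|/6$, and
$|\nabla v|\le\sup|v|$ on $B_2$. Hence $|v|+|\nabla v|\le C\phi^{1/6}$ on
$B_2$, and the bound on $v$ holds on $B_3$.

For $y\in B_{3/2}$, the minimizer of $v(x)+\frac12|x-y|^2$ then lies in
$B_2$, and satisfies $\Theta(x)=y$. So the field
$$
Z(y)=y-\Theta^{-1}(y)=\nabla v(\Theta^{-1}(y))
$$
is smooth on $B_{3/2}$. Its gradient
${\rm Id}-({\rm Id}+D^2v)^{-1}$ is symmetric, with eigenvalues
$\kappa/(1+\kappa)$, where $\kappa$ runs over the eigenvalues of $D^2v$ at
$\Theta^{-1}(y)$. When $y\in F$, one of them satisfies
$\kappa\ge\phi^{-1/6}$. We have obtained
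\begin{equation} \label{eq:Z}
|Z|\le C\phi^{1/6},\qquad0\le\nabla Z\le{\rm Id},\qquad
\dv Z\ge1-\phi^{1/6}\ \text{ on }F .
\end{equation}
If $F$ is invariant under the reflection $R$ across $\{y_3=0\}$, we may
replace $Z$ with $\frac12(Z(y)+RZ(Ry))$. This preserves \eqref{eq:Z}, and
makes $Z$ tangent to that plane.

\subsubsection{Gluing}

Now let $F\subset\Omega$, and $r=\phi^{1/12}$. Take a smooth partition of
unity $(\zeta_k)$ on $\overline\Omega$, whose supports have diameter at most
$r$ and bounded overlap, with $\zeta_k\ge0$ and $|\nabla\zeta_k|\le C/r$.

If $\supp\zeta_k$ does not meet $\d\Omega$, let $\Phi_k$ be a translation
sending it into $B_1$, and set $F_k=\Phi_k(F\cap\supp\zeta_k)$. Otherwise,
choose orthonormal coordinates centered at a point of
$\supp\zeta_k\cap\d\Omega$, in which $\d\Omega$ is locally a graph
$x_3=\Gamma(x_1,x_2)$ with $\nabla\Gamma(0)=0$. Set
$\Phi_k(x)=(x_1,x_2,x_3-\Gamma(x_1,x_2))$, and let $F_k$ be the union of
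$\Phi_k(F\cap\supp\zeta_k)$ and its reflection. In both cases
$|F_k|\le2\phi$, and on $\supp\zeta_k$ we have $D\Phi_k={\rm Id}+O(r)$ and
$D^2\Phi_k=O(1)$.

Let $Z_k$ be the field constructed above for $F_k$, with $2\phi$ in place of
$\phi$, and symmetrized in the second case. Define
$$
X=\sum_k\zeta_k\,(D\Phi_k)^{-1}\,Z_k\circ\Phi_k .
$$
This field is tangent to $\d\Omega$, and $|X|\le C\phi^{1/6}$. Its gradient
is
$$
\nabla X=\sum_k\zeta_k\,(\nabla Z_k)\circ\Phi_k+O\big(r+\phi^{1/6}/r\big),
$$
each term being expressed in its own orthonormal coordinates. The conditions
on $\nabla Z$ in \eqref{eq:Z} are invariant under orthogonal changes of
coordinates and under convex combinations. As $r=\phi^{1/6}/r=\phi^{1/12}$,
the lemma follows.
\hfill$\square$

\end{document}
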